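\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\K{\mathbb{K}}
\def\Z{\mathbb{Z}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Hilbert functions of graded domains up to bounded factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Hilbert functions of standard graded integral domains in degrees at most $r$, over any field, up to a factor that depends only on $r$. They are the nondecreasing sequences with $H(0)=1$ and $H(k)^jH(i)^{k-j}\leq H(i+j)^k$ for $1\leq j\leq k$. The same conditions characterize, in the same sense, the first entries of the $h$-vectors of Gorenstein domains of large socle degree. The inequalities come from a Pl\"unnecke theorem for arbitrary graded modules.
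\end{abstract}

\maketitle

\section{Introduction}

A basic way to measure the strength of an algebraic hypothesis is to ask which Hilbert functions it allows. Macaulay answered this question for all standard graded algebras (\cite{Ma}). His theorem also leads to the answer for Cohen--Macaulay algebras (\cite{St}) and for reduced algebras (\cite{GMR}). For integral domains, that is, for coordinate rings of irreducible projective varieties, no answer is known.

\begin{problem}{\bf (Hilbert functions of domains)}\label{prob:domains}
Which sequences are Hilbert functions of standard graded integral domains?
\end{problem}

We refer to \cite{St,RR} for early work on this problem. There are complete results under strong extra hypotheses, for instance for Cohen--Macaulay domains of codimension two (\cite{GP}) and for Gorenstein domains of codimension three (\cite{DV}). In arbitrary codimension, the classical restrictions beyond Macaulay's are Castelnuovo-type lower bounds, such as those in \cite{St3}.

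Hibi and Stanley conjectured that the $h$-vector of a standard graded Gorenstein domain is unimodal (\cite{Hi,St2}). Ferroni recently showed that unimodality fails for normal toric rings (\cite{Fe}), and Hibi and Miyashita then disproved the Gorenstein conjecture (\cite{HM}). Their paper ends by pointing out that the following problem remains open.

\begin{problem}{\bf ($h$-vectors of Gorenstein domains)}\label{prob:gorenstein}
Which sequences are $h$-vectors of standard graded Gorenstein domains?
\end{problem}

In this paper we solve Problem \ref{prob:domains} up to bounded factors. We prove that the Hilbert function of every standard graded domain satisfies
\begin{equation}\label{eq:main}
H(k)^j\,H(i)^{k-j}\leq H(i+j)^k\qquad (i\geq 0,\ 1\leq j\leq k).
\end{equation}
Conversely, every nondecreasing sequence $1=a_0,a_1,\ldots,a_r$ satisfying these inequalities agrees with the Hilbert function of a domain, up to a factor depending only on $r$. The factor does not depend on the field, the dimension, the codimension or the size of the $a_t$. For Problem \ref{prob:gorenstein} we obtain the same characterization of $(h_0,\ldots,h_r)$, provided that the socle degree is large with respect to $r$.

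We stress what is not proved. We do not give an exact characterization in either problem. For the entries of a Gorenstein $h$-vector near the middle, we prove only the necessity of the conditions.

The case $i=0$ of \eqref{eq:main} is a weak form of Macaulay's bound. The other cases separate domains from reduced algebras. For example, by \cite{GMR} there are reduced algebras with $H(1)\approx n$, $H(2)\approx 2n$ and $H(3)$ of order $n^{3/2}$. In a domain, the first two conditions force $H(3)\leq H(2)^3/H(1)^2\approx 8n$.

The closest earlier results belong to additive combinatorics. For a domain generated by monomials, $H(t)$ is the cardinality of a $t$-fold sumset, and \eqref{eq:main} is Pl\"unnecke's inequality (\cite{Pl,Ru}). Lecouvey extended Petridis's argument (\cite{Pe2}) to subspaces of a field (\cite{Le}), which gives \eqref{eq:main} when $j$ divides $k$. These cases are not enough for a characterization (see Remark \ref{rmk:fractional}). In the opposite direction, Eliahou and Mazumdar applied Macaulay's theorem to sumsets (\cite{EM}). The sharpness of the bounds relating single, double and triple sums is discussed in \cite{Ru}.

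Our strategy for \eqref{eq:main} is to adapt the weighted minimal cut argument that Petridis gave for commutative graphs (\cite{Pe}). We replace sets of vertices by pairs of subspaces, and counting of edges by a submodularity lemma. For the converse we use unions of boxes, in the spirit of Ruzsa's examples, and we arrange their sides according to the facets of a complete multipartite complex. The resulting rings are Cayley sums of boxes, the class in which Ferroni found his counterexamples, and as in \cite{Fe} their Hilbert functions are estimated by a dominant term. To pass to Gorenstein domains we use the classical device of dividing by a canonical ideal (\cite{BH,KMMNP}).

The paper is organized as follows. The second section fixes the notation and collects the facts that we need on $h$-vectors, field extensions and toric rings.

The third section contains the results. Theorem \ref{thm:module} is a Pl\"unnecke theorem for graded modules, and it is the main technical step. Theorem \ref{thm:domain} deduces \eqref{eq:main} from it, and Theorem \ref{thm:hvector} transfers these inequalities to Gorenstein $h$-vectors. We introduce the box algebras in Definition \ref{def:box} and estimate their Hilbert functions in Theorem \ref{thm:box}. Their Gorenstein quotients are constructed in Theorem \ref{thm:gorenstein}. The characterization is stated in Corollary \ref{cor:classification}.

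\section{Hilbert functions, Pl\"unnecke sequences and toric rings}

\subsection{Hilbert functions and $h$-vectors}

Let $\K$ be any field. A \emph{standard graded algebra} is a commutative graded algebra $R=\bigoplus_{t\geq0}R_t$ with $R_0=\K$, generated by the finite dimensional space $R_1$. We always assume $R_1\neq 0$. Its Hilbert function is $H_R(t)=\dim_\K R_t$. If $R$ has Krull dimension $d$, then
$$\Hilb(R,z)=\sum_{t\geq0} H_R(t)z^t=\frac{h_0+h_1z+\cdots+h_sz^s}{(1-z)^d},\qquad h_s\neq0 .$$
We call $(h_0,\ldots,h_s)$ the \emph{$h$-vector} of $R$. If $R$ is Cohen--Macaulay, then all the $h_i$ are positive and $s$ is called the \emph{socle degree}. If $R$ is Gorenstein, then $h_i=h_{s-i}$.

For subspaces $U$ of a ring and $X$ of a module, $UX$ denotes the span of all the products. The following reduction is well known.

\begin{lem}\label{lem:reduction}
Let $R$ be a standard graded Cohen--Macaulay domain. Then there is a one-dimensional standard graded domain, over an extension of $\K$, with the same $h$-vector as $R$.
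\end{lem}

\begin{proof}
Suppose that $\dim R\geq2$. Let $x_1,\ldots,x_n$ be a basis of $R_1$ and put $\ell=\sum u_ix_i\in R[u]=R[u_1,\ldots,u_n]$. Since $R/(x_1)$ has positive depth, McCoy's theorem shows that $\ell$ is a nonzerodivisor on $(R/(x_1))[u]$. Hence, if $x_1f=\ell g$, then $g=x_1g'$ and $f=\ell g'$ for some $g'$. So $x_1$ is a nonzerodivisor on $R[u]/(\ell)$, and this ring embeds in the domain
$$R[x_1^{-1}][u]/(\ell)\simeq R[x_1^{-1}][u_2,\ldots,u_n].$$
Therefore $(R\otimes_\K\K(u))/(\ell)$ is a Cohen--Macaulay domain of dimension $\dim R-1$, with the same $h$-vector as $R$. We conclude by induction.
\end{proof}

\begin{rmk}\label{rmk:field}
Let $R$ be a one-dimensional standard graded domain and let $0\neq x\in R_1$. The degree zero part $L$ of $R[x^{-1}]$ is a field of degree $N=h_0+\cdots+h_s$ over $\K$. The subspace $V=R_1/x$ contains $1$ and generates $L$. Moreover
$$\dim V^t=H_R(t)=h_0+\cdots+h_t,$$
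where $h_i=0$ for $i>s$.
\end{rmk}

We will use the linear version of Kneser's theorem. It is due to Hou, Leung and Xiang for separable extensions (\cite{HLX}), and to Bachoc, Serra and Z\'emor in general (\cite{BSZ}).

\begin{thm}\label{thm:kneser}
Let $L/\K$ be a field extension and let $U,W\subset L$ be nonzero finite dimensional subspaces. Let $F$ be the field $\{x\in L: xUW\subset UW\}$. Then $\dim UW\geq\dim U+\dim W-\dim F$.
\end{thm}

\subsection{Pl\"unnecke sequences}

From now on $r\geq2$ is an integer.

\begin{defin}\label{def:plunnecke}
A sequence of real numbers $a=(a_0,\ldots,a_r)$ is a \emph{Pl\"unnecke sequence} if $1=a_0\leq a_1\leq\cdots\leq a_r$ and
$$a_k^{\,j}\,a_i^{\,k-j}\leq a_{i+j}^{\,k}\qquad\text{for } i\geq0,\ j\geq1,\ i+j<k\leq r .$$
Two positive sequences $a,b$ of the same length are \emph{$C$-close} if $C^{-1}a_t\leq b_t\leq Ca_t$ for every $t$.
\end{defin}

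In terms of $f_t=\log a_t$, the inequalities read
\begin{equation}\label{eq:log}
f_i+\frac jk\,(f_k-f_i)\leq f_{i+j}.
\end{equation}
So the logarithms of the Pl\"unnecke sequences form a polyhedral cone. When $j\leq k\leq i+j$, inequality \eqref{eq:log} is automatic for a nondecreasing sequence.

\begin{rmk}\label{rmk:fractional}
The inequalities in which $j$ does not divide $k$ cannot be omitted. The vector
$$(f_0,\ldots,f_5)=(0,1000,1011,1020,1040,1055)$$
satisfies \eqref{eq:log} whenever $i=0$ or $j$ divides $k$. It violates \eqref{eq:log} for $(i,j,k)=(1,2,5)$.
\end{rmk}

\subsection{Toric rings and canonical ideals}\label{toric}

Let $\mathcal C\subset\mathbb R^d$ be a pointed rational cone of dimension $d$, and let $\nu_1,\ldots,\nu_p$ be the primitive integral linear forms that are nonnegative on $\mathcal C$ and define its facets. Suppose that $T=\K[\mathcal C\cap\Z^d]$ is standard graded, with the degree given by a linear form. We recall the following facts from \cite[Chapter 6]{BH}.

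The ring $T$ is a normal Cohen--Macaulay domain. The complement of the torus in $\Spec T$ is a union of prime divisors $D_1,\ldots,D_p$, and a Laurent monomial with exponent $q$ has order $\nu_i(q)$ along $D_i$. The monomials in the interior of $\mathcal C$ span the divisorial ideal $\omega$ of $D_1+\cdots+D_p$. This ideal is the graded canonical module of $T$. In particular, if $\Hilb(T,z)=g(z)/(1-z)^d$, then
\begin{equation}\label{eq:omega}
\Hilb(\omega,z)=\frac{z^dg(1/z)}{(1-z)^d}.
\end{equation}
Since $\omega$ lives in positive degrees, $\deg g\leq d-1$.

Finally, if a proper homogeneous ideal $I\subset T$ is isomorphic to a shift of $\omega$, then $T/I$ is Gorenstein of dimension $d-1$ (\cite[Proposition 3.3.18]{BH}).

\section{The main results}

Let $S$ be a standard graded algebra and let $M=\bigoplus_{t\geq0}M_t$ be a graded $S$-module with finite dimensional components and $M_0\neq0$. We define its \emph{magnification ratios} by
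$$\mu_t(M)=\min_{0\neq X\subset M_0}\frac{\dim S_tX}{\dim X},$$
where $X$ runs over subspaces. The next lemma is the linear form of a lemma of Petridis (\cite{Pe2}, see also \cite{Le}). We include the proof because we need it for modules with torsion.

\begin{lem}\label{lem:petridis}
Let $X\neq0$ be a subspace of a homogeneous component of a graded $S$-module, and put $\kappa=\dim S_1X/\dim X$. Suppose that $\dim S_1X'\geq\kappa\dim X'$ for every subspace $X'\subset X$. Then $\dim S_2X\leq\kappa\dim S_1X$.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_n$ be a basis of $S_1$, let $U_i$ be the span of $x_1,\ldots,x_i$, and let $U_0=0$. Put $Y=S_1X$ and $X_i=\{m\in X:x_im\in U_{i-1}X\}$. Then $U_iX/U_{i-1}X\simeq X/X_i$. By commutativity, $x_i$ maps $S_1X_i$ into $U_{i-1}Y$. Hence $U_iY/U_{i-1}Y$ is a quotient of $Y/S_1X_i$, and
$$\dim (U_iY/U_{i-1}Y)\leq\kappa\dim X-\kappa\dim X_i=\kappa\dim (U_iX/U_{i-1}X).$$
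The lemma follows by summing over $i$.
\end{proof}

\begin{thm}\label{thm:module}
For $1\leq j\leq k$ we have $\mu_k(M)^{1/k}\leq\mu_j(M)^{1/j}$.
\end{thm}

\begin{proof}
Put $\lambda=\mu_k(M)^{1/k}$. We may assume that $\lambda>0$. A \emph{cut} is a family of subspaces $P_u\subset Q_u\subset M_u$, for $0\leq u\leq k$, such that
$$Q_0=M_0,\qquad P_k=0,\qquad S_1P_u\subset Q_{u+1}\quad(0\leq u<k).$$
Its \emph{weight} is $\sum_{u=0}^k\lambda^{-u}\dim(Q_u/P_u)$. Its \emph{level} is the largest $u<k$ with $P_u\neq Q_u$, or $0$ if there is no such $u$. Only finitely many weights occur. Among the cuts of minimal weight, choose one of minimal level $t$. We claim that $t=0$.

Suppose that $t\geq1$. Define a submodule $N\subset M$ by
$$N_u=\{m\in M_u:S_{k-u}m\subset Q_k\}\quad(u\leq k),\qquad N_u=M_u\quad(u>k).$$
Note that $N_k=Q_k$. Since $P_u=Q_u$ for $t<u<k$, we have $P_t\subset N_t$. Replace $P_t$ by $Q_t\cap N_t$, and replace both $P_u$ and $Q_u$ by $N_u$ for $t<u<k$. This gives a cut, and neither the weight nor the level increases. So we may assume that our cut has this form. In particular $Q_{t+1}=N_{t+1}$.

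We now work in $\overline M=M/N$. Let $U\subset\overline M_{t-1}$ be the image of $P_{t-1}$, and let $W\subset\overline M_t$ be the image of $Q_t$. Then $S_1U\subset W$ and $W\simeq Q_t/P_t$. By the definition of $N$, no nonzero element of $\overline M_{t-1}$ is annihilated by $S_1$.

Let $Y\subset W$ be a subspace, with preimage $\widetilde Y\subset Q_t$. Replacing $P_t$ by $\widetilde Y$ and $Q_{t+1}$ by $Q_{t+1}+S_1\widetilde Y$ gives another cut. The weight changes by $\lambda^{-t-1}\dim S_1Y-\lambda^{-t}\dim Y$. By minimality,
\begin{equation}\label{eq:expand}
\dim S_1Y\geq\lambda\dim Y\qquad\text{for every }Y\subset W .
\end{equation}

We deduce that $\dim W\geq\lambda\dim U$. This is clear if $U=0$. Otherwise, choose $0\neq X\subset U$ minimizing $\kappa=\dim S_1X/\dim X$. The space $Y=S_1X\subset W$ is nonzero, and Lemma \ref{lem:petridis} gives $\dim S_1Y\leq\kappa\dim Y$. By \eqref{eq:expand} we get $\kappa\geq\lambda$. Hence $\dim W\geq\dim S_1U\geq\kappa\dim U\geq\lambda\dim U$.

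Now replace $P_{t-1}$ by $P_{t-1}\cap N_{t-1}$, and replace both $P_t$ and $Q_t$ by $N_t$. This is a cut of level less than $t$. Its weight differs from the minimal weight by
$$\lambda^{-t+1}\dim U-\lambda^{-t}\dim W\leq0 .$$
This contradicts the choice of $t$, and the claim is proved.

In a cut of level $0$ we have $S_kP_0\subset Q_k$, so $\dim Q_k\geq\lambda^k\dim P_0$. Its weight is therefore at least $\dim M_0$. By the claim, every cut has weight at least $\dim M_0$.

Finally, let $X\subset M_0$ be any subspace. Consider the cut given by $P_0=X$, by $P_u=Q_u=S_uX$ for $0<u<j$, by $Q_j=S_jX$ and $P_j=0$, and by $P_u=Q_u=0$ for $u>j$. Its weight is $\dim M_0-\dim X+\lambda^{-j}\dim S_jX$. Hence $\dim S_jX\geq\lambda^j\dim X$, that is, $\mu_j(M)\geq\lambda^j$.
\end{proof}

\begin{thm}\label{thm:domain}
Let $R$ be a standard graded domain over any field. Then $H=H_R$ is nondecreasing, and
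$$H(k)^j\,H(i)^{k-j}\leq H(i+j)^k\qquad\text{for all } i\geq0,\ 1\leq j\leq k.$$
In particular, $(H(0),\ldots,H(r))$ is a Pl\"unnecke sequence.
\end{thm}

\begin{proof}
Multiplication by a nonzero linear form is injective, so $H$ is nondecreasing. Consider the $R$-module $M$ with $M_t=R_{i+t}$ for $t\geq0$. Taking $X=R_i$ shows that $\mu_j(M)\leq H(i+j)/H(i)$. On the other hand, for every $0\neq X\subset R_i$ we have $\dim R_kX\geq H(k)$, because $R$ is a domain. So $\mu_k(M)\geq H(k)/H(i)$. By Theorem \ref{thm:module},
$$\Bigl(\frac{H(k)}{H(i)}\Bigr)^{1/k}\leq\Bigl(\frac{H(i+j)}{H(i)}\Bigr)^{1/j},$$
which is the assertion.
\end{proof}

\begin{thm}\label{thm:hvector}
Let $(h_0,\ldots,h_s)$ be the $h$-vector of a standard graded Gorenstein domain over any field, and put $a_t=h_0+\cdots+h_t$. Then $(a_0,\ldots,a_r)$ is a Pl\"unnecke sequence for every $r$, and
$$h_t\leq a_t\leq 7t\,h_t\qquad\text{for }1\leq t\leq s/2 .$$
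\end{thm}

\begin{proof}
By Lemma \ref{lem:reduction}, $a$ is the Hilbert function of a one-dimensional domain. So the first statement follows from Theorem \ref{thm:domain}. We use the notation of Remark \ref{rmk:field} for this domain.

Let $u\geq1$ be such that $a_u\leq N/2$, and put $W=V^u$. We claim that $a_{2u}\geq\frac43a_u$. This is clear if $W^2=L$. Otherwise, let $F=\{x\in L:xW^2\subset W^2\}$, a proper subfield of $L$. The space $W^2$ is an $F$-vector space containing $F$. It is different from $F$, because $W\subset W^2$ generates $L$. Thus $\dim F\leq\frac12\dim W^2$, and Theorem \ref{thm:kneser} gives $\frac32\dim W^2\geq2\dim W$. This proves the claim.

Theorem \ref{thm:domain} with $(i,j,k)=(u,1,2u)$ gives $a_{2u}/a_u\leq(a_{u+1}/a_u)^{2u}$. Therefore
$$1+\frac{h_{u+1}}{a_u}\geq\Bigl(\frac43\Bigr)^{1/(2u)}\geq1+\frac{\ln(4/3)}{2u}\geq1+\frac1{7u}.$$

If $2\leq t\leq s/2$, then $a_{t-1}\leq N/2$ by the symmetry of $h$. Taking $u=t-1$, we get $a_t=a_{t-1}+h_t\leq(7t-6)h_t$. For $t=1$ we have $a_1=1+h_1\leq2h_1$.
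\end{proof}

We turn to the constructions. Let $\Delta$ be the complete $r$-partite complex whose $k$-th part has $k$ vertices. Its vertex set and its set of facets are
$$\mathcal V=\{(k,p):1\leq p\leq k\leq r\},\qquad\Sigma=\prod_{k=1}^r\{1,\ldots,k\}.$$
Put $\mathcal I=\{1,\ldots,r\}\times\Sigma$. To a vertex $v=(k,p)$ we attach the set
$$\mathcal I_v=\{(u,\sigma)\in\mathcal I:u\leq k,\ \sigma_k=p\}.$$
For $F\subset\mathcal V$ we put $\mathcal I_F=\bigcup_{v\in F}\mathcal I_v$. Every element of $\mathcal I$ belongs to $\mathcal I_v$ for some $v$ in the $r$-th part.

\begin{defin}\label{def:box}
Let $a=(a_0,\ldots,a_r)$ be a Pl\"unnecke sequence. For $c=(u,\sigma)\in\mathcal I$ put
$$b_c=(a_u/a_{u-1})^{1/r!}\geq1,\qquad n_c=\lceil b_c\rceil .$$
The \emph{box algebra} $T(a)$ is the subalgebra of $\K[x_c,y_v,y_v':c\in\mathcal I,\ v\in\mathcal V]$ generated by the monomials
$$y_v\prod_{c\in\mathcal I_v}x_c^{q_c}\qquad\text{and}\qquad y'_v\prod_{c\in\mathcal I_v}x_c^{q_c}\qquad(v\in\mathcal V,\ 0\leq q_c\leq n_c).$$
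It is graded by $\deg x_c=0$ and $\deg y_v=\deg y_v'=1$. The number of variables is
$$d=d(r)=r\cdot r!+r(r+1).$$
\end{defin}

The second copy $y_v'$ of each variable is needed only in Theorem \ref{thm:gorenstein}. The Pl\"unnecke inequalities enter through the following lemma.

\begin{lem}\label{lem:weight}
For $F\subset\mathcal V$ let $w(F)=\prod_{c\in\mathcal I_F}b_c$. Then
$$\max_{|F|\leq t}w(F)=a_{\min(t,r)}\qquad\text{for every }t\geq0.$$
\end{lem}

\begin{proof}
Put $f_u=\log a_u$, and let $m_k$ be the number of vertices of $F$ in the $k$-th part. For a fixed $u$, the proportion of the $\sigma\in\Sigma$ with $(u,\sigma)\notin\mathcal I_F$ is $\prod_{k\geq u}(1-m_k/k)$. Hence $\log w(F)=\varphi(m)$, where
$$\varphi(m)=\sum_{u=1}^r(f_u-f_{u-1})\Bigl(1-\prod_{k=u}^r\bigl(1-\tfrac{m_k}{k}\bigr)\Bigr).$$
We always have $\varphi(m)\leq f_r$. If $F$ is the whole $t$-th part, then $\varphi(m)=f_t$. It remains to show that $\varphi(m)\leq f_t$ when $\sum m_k\leq t\leq r$.

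Call an index $k$ \emph{partial} if $0<m_k<k$. Among the integer vectors with $0\leq m_k\leq k$ and $\sum m_k\leq t$ that maximize $\varphi$, choose one with the fewest partial indices.

Suppose that two distinct indices $k,l$ are partial, and replace $(m_k,m_l)$ by $(m_k+\xi,m_l-\xi)$. The admissible values of $\xi$ form an interval with integer endpoints. On it, $\varphi$ is a polynomial in $\xi$ of degree at most two. The coefficient of $\xi^2$ is nonnegative, since it equals $1/(kl)$ in
$$-\Bigl(1-\frac{m_k+\xi}{k}\Bigr)\Bigl(1-\frac{m_l-\xi}{l}\Bigr)$$
and the remaining factors are nonnegative. So $\varphi$ is convex in $\xi$ and attains its maximum at an endpoint, where there are fewer partial indices. This is a contradiction, so at most one index is partial.

Let $i$ be the largest index with $m_i=i$, or $i=0$ if there is none. If no index greater than $i$ is partial, then $\varphi(m)=f_i\leq f_t$. Otherwise, let $k>i$ be the partial index and put $j=m_k$. Then $i+j\leq t$ and
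$$\varphi(m)=f_i+\frac jk(f_k-f_i)\leq f_{i+j}\leq f_t$$
by \eqref{eq:log}.
\end{proof}

\begin{thm}\label{thm:box}
Let $a$ be a Pl\"unnecke sequence. Over any field, $T=T(a)$ is a normal Cohen--Macaulay standard graded domain of dimension $d$. For $t\geq1$,
$$a_{\min(t,r)}\leq H_T(t)\leq\gamma(t)\,a_{\min(t,r)},\qquad\text{where }\ \gamma(t)=\binom{t+r^2+r-1}{t}(3t)^{r\cdot r!}.$$
\end{thm}

\begin{proof}
For an exponent vector $(q,e,e')\in\Z^d$, put
$$E_c=\sum_{v\,:\,c\in\mathcal I_v}(e_v+e'_v).$$
The exponents of the different $x_c$ in a generator can be chosen independently. So $T$ is spanned by the monomials $x^qy^ey'^{\,e'}$ on which all the linear forms
\begin{equation}\label{eq:facets}
e_v,\qquad e_v',\qquad q_c,\qquad n_cE_c-q_c\qquad(v\in\mathcal V,\ c\in\mathcal I)
\end{equation}
are nonnegative. These forms are primitive and define a pointed cone of dimension $d$. Each of them defines a facet, because it vanishes at a real point where all the others are positive. For $e_v$ this uses the fact that $e_v'>0$ keeps $E_c$ positive for $c\in\mathcal I_v$, and symmetrically for $e_v'$. The first statement now follows from \S\ref{toric}.

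Counting monomials, we obtain
$$H_T(t)=\sum_{|e|+|e'|=t}\ \prod_{c\in\mathcal I}(n_cE_c+1),$$
a sum of $\binom{t+r^2+r-1}{t}$ terms. Consider one term, and let $F=\{v:e_v+e_v'>0\}$. Then $|F|\leq t$. The factor indexed by $c$ equals $1$ if $c\notin\mathcal I_F$. If $c\in\mathcal I_F$, it lies between $b_c$ and $2tb_c+1\leq3tb_c$. So the term lies between $w(F)$ and $(3t)^{r\cdot r!}w(F)$. Every nonempty $F$ with $|F|\leq t$ occurs, and the bounds follow from Lemma \ref{lem:weight}.
\end{proof}

\begin{rmk}\label{rmk:koszul}
The algebra $T(a)$ is the Ehrhart ring of a Cayley sum of boxes. Such a polytope has a regular unimodular flag triangulation (\cite{HPPS}, see \cite[Section 2]{Fe}). Hence the ideal of $T(a)$ has a Gr\"obner basis of quadrics. In particular, $T(a)$ is Koszul.
\end{rmk}

\begin{thm}\label{thm:gorenstein}
There is a constant $C$, depending only on $r$, with the following property. For every field $\K$, every Pl\"unnecke sequence $(a_0,\ldots,a_r)$ and every $s\geq2d(r)$, there is a standard graded Gorenstein domain over $\K$ of socle degree $s$ whose $h$-vector satisfies
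$$C^{-1}a_{\min(t,r)}\leq h_t\leq C\,a_{\min(t,r)}\qquad\text{for }0\leq t\leq s/2 .$$
\end{thm}

\begin{proof}
Let $T=T(a)$, let $\omega$ be its canonical ideal, and put $m=s-d+1$. Since $r\geq2$, we can choose three distinct vertices $v_1,v_2,v_3\in\mathcal V$. We define two Laurent monomials $\alpha$ and $\beta$ by their exponents.
\begin{itemize}
\item For $\alpha$, take $e_v=-1$ for all $v$, take $e'_{v_1}=m+1$, and take $e'_v=1$ for $v\neq v_1$. Put $q_c=-1$ for all $c$.
\item For $\beta$, take $e'_v=-1$ for all $v$, take $e_{v_1}=2$ and $e_{v_2}=m$, and take $e_v=1$ for the other $v$. Put $q_c=n_cE_c+1$ for all $c$.
\end{itemize}
Both monomials have degree $m$, and for both of them all the $E_c$ are nonnegative. So each form in \eqref{eq:facets} takes the value $-1$ on one of the two monomials and a positive value on the other. It follows that $\theta=\beta-\alpha$ has a simple pole along each of the divisors $D_1,\ldots,D_p$.

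In $\beta/\alpha$, the variable $y_{v_1}$ has exponent $3$ and the variable $y_{v_3}$ has exponent $2$. So the exponent vector of $\beta/\alpha$ is primitive, and $\beta/\alpha$ belongs to a system of coordinates on the torus. Hence $\theta$ cuts out a reduced and irreducible divisor in the torus. If $\Gamma$ denotes its closure in $\Spec T$, then
$$\operatorname{div}(\theta)=\Gamma-(D_1+\cdots+D_p).$$
Therefore the divisorial fractional ideal $\theta\omega$ is the prime ideal of $\Gamma$. It is homogeneous and isomorphic to $\omega(-m)$. By \S\ref{toric}, $B=T/\theta\omega$ is a standard graded Gorenstein domain of dimension $d-1$.

Write $\Hilb(T,z)=g(z)/(1-z)^d$. By \eqref{eq:omega}, the $h$-polynomial of $B$ is
$$h(z)=\frac{g(z)-z^{m+d}g(1/z)}{1-z}.$$
It has degree $m+d-1=s$. Since $\deg g\leq d-1$, the polynomial $z^{m+d}g(1/z)$ has no terms of degree at most $m$. As $m\geq s/2$, we get
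$$h_t=g_0+\cdots+g_t\qquad\text{for }t\leq s/2 .$$

The $g_i$ are nonnegative and $H_T(t)=\sum_{i\leq t}g_i\binom{t-i+d-1}{d-1}$. Thus
$$h_t\leq H_T(t)\leq\binom{t+d-1}{d-1}h_t\qquad\text{for }t\leq s/2 .$$
For $t\leq r$, the required bounds now follow from Theorem \ref{thm:box}. For $r\leq t\leq s/2$ we have
$$h_r\leq h_t\leq g(1)\leq H_T(d)\leq\gamma(d)\,a_r .$$
So we can take $C=\max\bigl\{\gamma(d),\binom{r+d-1}{d-1}\bigr\}$.
\end{proof}

We can now state the characterization.

\begin{cor}\label{cor:classification}
For every $r\geq2$ there is a constant $C_r$ with the following property. Let $\K$ be any field, let $s\geq2d(r)$, and consider these four sets of sequences:
\begin{enumerate}
\item the Pl\"unnecke sequences $(a_0,\ldots,a_r)$;
\item the sequences $(H_R(0),\ldots,H_R(r))$, where $R$ is a standard graded domain over $\K$;
\item the sequences $(H_R(0),\ldots,H_R(r))$, where $R$ is moreover normal, toric and Koszul;
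\item the sequences $(h_0,\ldots,h_r)$, where $h$ is the $h$-vector of a standard graded Gorenstein domain over $\K$ of socle degree $s$.
\end{enumerate}
Then every element of any one of these sets is $C_r$-close to an element of each of the others.
\end{cor}

\begin{proof}
The set (3) is contained in (2), and (2) is contained in (1) by Theorem \ref{thm:domain}. By Theorem \ref{thm:box} and Remark \ref{rmk:koszul}, every element of (1) is $\gamma(r)$-close to an element of (3). By Theorem \ref{thm:hvector}, every element of (4) is $7r$-close to an element of (1). The converse, with the constant $C$, is given by Theorem \ref{thm:gorenstein}. We can take $C_r=7r\,C\,\gamma(r)$.
\end{proof}

In particular, there are no other multiplicative inequalities for Hilbert functions of domains.

\begin{cor}\label{cor:monomial}
Let $c_1,\ldots,c_r$ be real numbers. Suppose that $\prod_{t=1}^rH_R(t)^{c_t}$ is bounded above as $R$ runs over the standard graded domains over some field. Then this product is at most $1$ for every standard graded domain over every field. Moreover, this inequality is a product of nonnegative powers of the inequalities \eqref{eq:main} and $H(t)\leq H(t+1)$.
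\end{cor}

\begin{proof}
Let $a$ be a Pl\"unnecke sequence. Then $(a_0^n,\ldots,a_r^n)$ is also a Pl\"unnecke sequence for every $n\geq1$. Apply Theorem \ref{thm:box} to it and let $n\to\infty$. We obtain $\sum c_t\log a_t\leq0$. By Theorem \ref{thm:domain}, this proves the first statement. By Farkas's lemma, the inequality $\sum c_tf_t\leq0$ is a nonnegative combination of the inequalities that define the cone of logarithms of Pl\"unnecke sequences. This proves the second statement.
\end{proof}

\begin{thebibliography}{KMMNP}

\bibitem[BSZ]{BSZ} C. Bachoc, O. Serra, G. Z\'emor, \emph{Revisiting Kneser's theorem for field extensions}, Combinatorica 38 (2018), 759--777.

\bibitem[BH]{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem[DV]{DV} E. De Negri, G. Valla, \emph{The $h$-vector of a Gorenstein codimension three domain}, Nagoya Math. J. 138 (1995), 113--140.

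\bibitem[EM]{EM} S. Eliahou, E. Mazumdar, \emph{Iterated sumsets and Hilbert functions}, J. Algebra 593 (2022), 274--294.

\bibitem[Fe]{Fe} L. Ferroni, \emph{Unimodality shenanigans in Ehrhart theory}, arXiv:2609.10513.

\bibitem[GMR]{GMR} A. V. Geramita, P. Maroscia, L. G. Roberts, \emph{The Hilbert function of a reduced $k$-algebra}, J. London Math. Soc. (2) 28 (1983), 443--452.

\bibitem[GP]{GP} L. Gruson, C. Peskine, \emph{Genre des courbes de l'espace projectif}, in: Algebraic geometry (Troms\o, 1977), Lecture Notes in Math. 687, Springer, 1978, 31--59.

\bibitem[HPPS]{HPPS} C. Haase, A. Paffenholz, L. C. Piechnik, F. Santos, \emph{Existence of unimodular triangulations --- positive results}, Mem. Amer. Math. Soc. 270 (2021), no. 1321.

\bibitem[Hi]{Hi} T. Hibi, \emph{Flawless O-sequences and Hilbert functions of Cohen--Macaulay integral domains}, J. Pure Appl. Algebra 60 (1989), 245--251.

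\bibitem[HM]{HM} T. Hibi, S. Miyashita, \emph{Counterexamples to the unimodality conjecture for $h$-vectors of standard graded Gorenstein domains}, arXiv:2612.20699.

\bibitem[HLX]{HLX} X.-D. Hou, K. H. Leung, Q. Xiang, \emph{A generalization of an addition theorem of Kneser}, J. Number Theory 97 (2002), 1--9.

\bibitem[KMMNP]{KMMNP} J. O. Kleppe, J. Migliore, R. Mir\'o-Roig, U. Nagel, C. Peterson, \emph{Gorenstein liaison, complete intersection liaison invariants and unobstructedness}, Mem. Amer. Math. Soc. 154 (2001), no. 732.

\bibitem[Le]{Le} C. Lecouvey, \emph{Pl\"unnecke and Kneser type theorems for dimension estimates}, Combinatorica 34 (2014), 331--358.

\bibitem[Ma]{Ma} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. (2) 26 (1927), 531--555.

\bibitem[Pe]{Pe} G. Petridis, \emph{Pl\"unnecke's inequality}, Combin. Probab. Comput. 20 (2011), 921--938.

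\bibitem[Pe2]{Pe2} G. Petridis, \emph{New proofs of Pl\"unnecke-type estimates for product sets in groups}, Combinatorica 32 (2012), 721--733.

\bibitem[Pl]{Pl} H. Pl\"unnecke, \emph{Eine zahlentheoretische Anwendung der Graphentheorie}, J. Reine Angew. Math. 243 (1970), 171--183.

\bibitem[RR]{RR} L. G. Roberts, M. Roitman, \emph{On Hilbert functions of reduced and of integral algebras}, J. Pure Appl. Algebra 56 (1989), 85--104.

\bibitem[Ru]{Ru} I. Z. Ruzsa, \emph{Sumsets and structure}, in: Combinatorial number theory and additive group theory, Birkh\"auser, 2009, 87--210.

\bibitem[St]{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\bibitem[St2]{St2} R. P. Stanley, \emph{Log-concave and unimodal sequences in algebra, combinatorics, and geometry}, Ann. New York Acad. Sci. 576 (1989), 500--535.

\bibitem[St3]{St3} R. P. Stanley, \emph{On the Hilbert function of a graded Cohen--Macaulay domain}, J. Pure Appl. Algebra 73 (1991), 307--314.

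\end{thebibliography}

\end{document}
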